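\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\len}{\lambda_1}

\begin{document}
\title[Cross covariograms and unique factorisation]{Unique factorisation recovers a pair of polygons from its cross covariogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
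The cross covariogram $g_{K,L}(x)$ of two planar convex sets is the area of $K\cap(L+x)$. Bianchi proved that when $K$ and $L$ are convex polygons this function determines both of them, among all closed convex sets and up to the obvious ambiguities, except for two explicit families of pairs of parallelograms. We give a short proof of his theorem, including the list of exceptions. It rests on one fact: the Laplace transform of a convex polygon which is not a parallelogram is irreducible in a ring of exponential sums with unique factorisation.
\end{abstract}
\maketitle

\section{Introduction}
Given convex sets $K,L\subset\Real^n$, their \emph{cross covariogram} measures how much of $K$ is covered by each translate of $L$:
\[
g_{K,L}(x)=\lambda_n(K\cap(L+x))\in[0,\infty],\qquad x\in\Real^n,
\]
where $\lambda_n$ is Lebesgue measure. In terms of characteristic functions,
\begin{equation}\label{convolution}
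g_{K,L}=\mathbf 1_K\ast\mathbf 1_{-L}.
\end{equation}

Matheron~\cite{M} asked whether $g_{K,K}$ identifies a convex body $K$ up to translations and point reflections. Equivalently, one asks whether $\mathbf 1_K$ can be retrieved from the modulus of its Fourier transform. In the plane the answer is affirmative, by work of Nagel~\cite{N} for polygons and of Averkov and Bianchi~\cite{AB} in general. Bianchi~\cite{B05,B3d} showed that it is negative for $n\geq4$ and affirmative for polytopes in $\Real^3$. A recent preprint of Liu, Lu, Sun and Yang~\cite{LLSY} gives an affirmative answer for all convex bodies in $\Real^3$.

With two unknown sets the unavoidable ambiguities are as follows. The pairs $(K,L)$ and $(K',L')$ are called \emph{trivial associates} if $(K,L)$ equals $(K'+x,L'+x)$ or $(-L'+x,-K'+x)$ for some $x$. Such pairs have the same cross covariogram.
\smallskip

\textbf{Cross covariogram problem.} \emph{If two pairs of closed convex sets have the same cross covariogram, must they be trivial associates?}
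\smallskip

Bianchi~\cite{B} solved this problem when one of the pairs consists of convex polygons, and used the solution in~\cite{B3d}. The counterexamples are the pairs of parallelograms $(\cK_1,\cL_1),\dots,(\cK_4,\cL_4)$, depending on some parameters, which are recalled in Examples~\ref{ex_one} and~\ref{ex_two}.

\begin{theorem}[Bianchi~\cite{B}]\label{main}
Suppose that $g_{K,L}=g_{K',L'}$, where $K$, $L$ are convex polygons and $K'$, $L'$ are closed convex subsets of $\Real^2$. Then one of the following holds.
\begin{enumerate}
\item\label{trivial} The pairs $(K,L)$ and $(K',L')$ are trivial associates.
\item\label{exception} There are a non-singular affine map $\cT$ and indices with $\{i,j\}=\{1,2\}$ or $\{i,j\}=\{3,4\}$ such that $(\cT K,\cT L)$ is a trivial associate of $(\cK_i,\cL_i)$ and $(\cT K',\cT L')$ is a trivial associate of $(\cK_j,\cL_j)$.
\end{enumerate}
\end{theorem}

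The proof in~\cite{B}, the only one we know of, is geometric. It first solves the problem for planar cones, and then matches the edges and vertices of the two pairs one direction at a time. Its longest part is a case analysis of common boundary arcs, which shows that these local matchings fit together. We replace all three steps by a statement about a single polygon.

For a convex polygon $K$ and $z=(z_1,z_2)\in\C^2$ put
\begin{equation}\label{defF}
F_K(z)=(z_1^2+z_2^2)\int_K e^{x\cdot z}\,dx .
\end{equation}
For a finitely generated additive subgroup $\Lambda$ of $\Real^2$, not necessarily discrete, let $R_\Lambda$ be the ring of finite sums $\sum_{v\in\Lambda}r_v\,e^{v\cdot z}$ whose coefficients $r_v$ are rational functions of $z_1/z_2$. This ring has unique factorisation, and it contains $F_K$ if $\Lambda$ contains the vertices of $K$.

\begin{theorem}\label{irreducible}
If a convex polygon $K$ has its vertices in $\Lambda$ and is not a parallelogram, then $F_K$ is irreducible in $R_\Lambda$.
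\end{theorem}

By~\eqref{convolution}, the cross covariogram gives the product $F_KF_{-L}$. Theorem~\ref{irreducible} lets us read off the factors, unless all the polygons involved are parallelograms, and that case is a direct computation. To prove Theorem~\ref{irreducible} we restrict $F_K$ to the complex line orthogonal to an edge of $K$. There it takes the form $sA(s)+B(s)$, where $A$ and $B$ are exponential sums with constant coefficients. This expression has degree one in $s$, so a factorisation of $F_K$ produces a common divisor of $A$ and $B$. The convexity of $K$ leaves very little room for such a divisor.

The general strategy has a long history. Factorisation of exponential sums goes back to Ritt~\cite{R}, and Rosenblatt and Seymour~\cite{RS} used unique factorisation in group rings to describe finite sets with equal autocorrelation. The role of irreducibility in phase retrieval is well known; see Barakat and Newsam~\cite{BN}, and Fiddy, Brames and Dainty~\cite{FBD}, who apply Eisenstein's criterion. The closest work is that of Bianchi~\cite{B16}, who solves the cross covariogram problem for planar bodies of class $C^8_+$ through the complex zeros of the transform. He also asks for geometric conditions which make the transform irreducible as an entire function. Theorem~\ref{irreducible} is an algebraic counterpart of that question and does not answer it. Factorisation into entire functions is used in~\cite{LLSY} as well, and Kolountzakis and Spyridakis~\cite{KS} study zeros of transforms of polygons by viewing them as exponential polynomials. We have not found Theorem~\ref{irreducible} in the literature.

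Section~\ref{sec_prelim} collects the standard facts that we need. Parallelograms are treated in Section~\ref{sec_parall}. Theorem~\ref{irreducible} is proved in Section~\ref{sec_irred} and Theorem~\ref{main} in Section~\ref{sec_main}. No result of the papers mentioned above is used in the proofs.

\section{Definitions, notations and preliminaries}\label{sec_prelim}
A \emph{polygon} is always convex and has non-empty interior. We write $O$ for the origin, $S^1$ for the unit circle and $\len$ for length. The scalar product is extended bilinearly to $\C^2$. Let $C\subset\Real^2$ be non-empty, compact and convex, and let $u\in S^1$. We denote by $h_C$ the support function of $C$, by $C_u=\{x\in C:x\cdot u=h_C(u)\}$ its face with outer normal $u$, and by $\wid_uC=h_C(u)+h_C(-u)$ its width in direction $u$. Support functions, faces and widths are additive under Minkowski addition. In particular, $C+D=C+D'$ implies $D=D'$.

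\textit{Exponential sums.} Let $\F=\C(z_1/z_2)$. This is the field of rational functions that are homogeneous of degree zero, so it is unaffected by a rotation of the coordinates. An element $P=\sum r_ve^{v\cdot z}$ of $R_\Lambda$ determines its coefficients $r_v\in\F$, as one sees by restricting it to generic lines through $O$. The \emph{exponents} of $P$ are the $v$ with $r_v\neq0$.

The group $\Lambda$ is free abelian. Given a basis $\eta_1,\dots,\eta_p$ of $\Lambda$, the substitution $Z_j=e^{\eta_j\cdot z}$ identifies $R_\Lambda$ with the Laurent polynomial ring $\F[Z_1^{\pm1},\dots,Z_p^{\pm1}]$. The following facts are therefore standard.
\begin{enumerate}[(a)]
\item\label{ufd} The ring $R_\Lambda$ is a unique factorisation domain, and its units are the sums with exactly one exponent.
\item\label{basis} Each non-zero $v\in\Lambda$ equals $\ell\eta_1$, for some basis and some integer $\ell\geq1$.
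\item\label{onevar} An irreducible polynomial in $\F[Z_1]$ with non-zero constant term is irreducible in $R_\Lambda$.
\end{enumerate}
For a finitely generated subgroup $\Gamma$ of $\Real$, let $S_\Gamma$ be the ring of finite sums $\sum_{y\in\Gamma}c_ye^{ys}$ with $c_y\in\C$. The same three facts hold for $S_\Gamma$, with $\C$ in place of $\F$. Since the functions $s^ke^{ys}$ are linearly independent, the sums with coefficients $c_y\in\C[s]$ form a polynomial ring $S_\Gamma[s]$ over $S_\Gamma$. For non-zero $q\in S_\Gamma[s]$, let $\wid q$ be the difference between its largest and smallest exponent. Clearly $\wid(q_1q_2)=\wid q_1+\wid q_2$.

\textit{Newton polygons.} For non-zero $P\in R_\Lambda$, let $N(P)$ be the convex hull of its exponents; it may be a segment, and it is a point exactly when $P$ is a unit. Let $P_u$ be the sum of the terms of $P$ with exponent in $N(P)_u$. Since $R_\Lambda$ has no zero divisors, $(PQ)_u=P_uQ_u$ for all $u\in S^1$. This gives Ostrowski's identity (see~\cite{GL})
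\begin{equation}\label{newton}
N(PQ)=N(P)+N(Q).
\end{equation}

\textit{The transform of a polygon.} We recall the planar case of Brion's formula~\cite{Br}. Orient $\partial K$ counterclockwise. An edge from $v$ to $w$, with unit tangent $\tau$ and outer unit normal $\nu$, contributes $(e^{w\cdot z}-e^{v\cdot z})(\nu\cdot z)/(\tau\cdot z)$ when the divergence theorem is applied to $F_K(z)=\int_K\Delta_xe^{x\cdot z}\,dx$. Collecting the two terms at each vertex gives
\begin{equation}\label{brion}
F_K=\sum_{v\text{ vertex of }K}r_ve^{v\cdot z},\qquad
r_v=-\frac{\det(\tau_v^-,\tau_v^+)\,(z\cdot z)}{(\tau_v^-\cdot z)(\tau_v^+\cdot z)},
\end{equation}
where $\tau_v^-$ and $\tau_v^+$ are the unit tangents of the edges entering and leaving $v$. Hence $F_K\in R_\Lambda$ if $\Lambda$ contains the vertices of $K$, and
\begin{equation}\label{newtonK}
N(F_K)=K.
\end{equation}

\section{The cross covariogram problem for parallelograms}\label{sec_parall}
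Fix $y\in\Real^2$. When $a_1,a_2$ are linearly independent, and so are $a_3,a_4$, let $(a_1,a_2\,|\,a_3,a_4)$ denote the pair of parallelograms
\[
\big([-a_1,a_1]+[-a_2,a_2],\ \ [-a_3,a_3]+[-a_4,a_4]+y\big).
\]
It is a trivial associate of $(a_3,a_4\,|\,a_1,a_2)$. By~\eqref{convolution}, its cross covariogram $g$ satisfies, for $\xi\in\Real^2$,
\begin{equation}\label{sinc}
\int_{\Real^2}g(x)e^{ix\cdot\xi}\,dx=16\,e^{-iy\cdot\xi}\,|\det(a_1,a_2)\det(a_3,a_4)|\prod_{j=1}^4\frac{\sin(a_j\cdot\xi)}{a_j\cdot\xi}.
\end{equation}

The next two examples are taken from~\cite{B}, where the first is credited to Bianchi and R.~J.~Gardner. In both, $\alpha,\beta,\gamma,\delta$ are positive, $y\in\Real^2$, and
\begin{align*}
I_1&=[(-1,0),(1,0)],& I_2&=2^{-1/2}[(-1,-1),(1,1)],\\
I_3&=[(0,-1),(0,1)],& I_4&=2^{-1/2}[(1,-1),(-1,1)].
\end{align*}

\begin{example}\label{ex_one}
Put
\begin{align*}
(\cK_1,\cL_1)&=(\alpha I_1+\beta I_2,\ \gamma I_3+\delta I_4+y),\\
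(\cK_2,\cL_2)&=(\alpha I_1+\delta I_4,\ \beta I_2+\gamma I_3+y).
\end{align*}
\end{example}

\begin{example}\label{ex_two}
For $m\in\Real$ let $I^{(m)}=(1+m^2)^{-1/2}[(-m,-1),(m,1)]$. Suppose that $\alpha\neq\gamma$ and, if $m=0$, also that $\beta\neq\delta$. Put
\begin{align*}
(\cK_3,\cL_3)&=(\alpha I_1+\beta I_3,\ \gamma I_1+\delta I^{(m)}+y),\\
(\cK_4,\cL_4)&=(\gamma I_1+\beta I_3,\ \alpha I_1+\delta I^{(m)}+y).
\end{align*}
\end{example}

In each example the two pairs have the same cross covariogram, by~\eqref{sinc}. They are not trivial associates, because for $i=1,3$ the set $\cK_{i+1}$ is a translate of neither $\cK_i$ nor $-\cL_i$.

\begin{proposition}\label{parallelograms}
Theorem~\ref{main} holds when $K$, $L$, $K'$ and $L'$ are parallelograms.
\end{proposition}

\begin{proof}
Translate each pair so that $K$ and $K'$ are centred at $O$. Then $L$ and $L'$ have the same centre $y$, since $-y$ is the centre of the support of the cross covariogram. Write $(K,L)=(a_1,a_2\,|\,a_3,a_4)$ and $(K',L')=(a_1',a_2'\,|\,a_3',a_4')$.

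The zeros of~\eqref{sinc} closest to $O$ are the points $\pm\pi a_j/\|a_j\|^2$ with $\|a_j\|$ maximal. Thus a longest $a_j$ equals some $\pm a_k'$. Cancelling the corresponding factor and repeating, we find that the $a_k'$ are a permutation of the $a_j$, up to signs. If they are paired in the same way, Alternative~\eqref{trivial} holds. Otherwise we may number them so that
\[
(K,L)=(a_1,a_2\,|\,a_3,a_4),\qquad(K',L')=(a_1,a_4\,|\,a_2,a_3).
\]
In particular, neither $a_1$ nor $a_3$ is parallel to $a_2$ or to $a_4$. Setting $\xi=O$ in~\eqref{sinc} gives
\begin{equation}\label{dets}
|\det(a_1,a_2)\det(a_3,a_4)|=|\det(a_1,a_4)\det(a_2,a_3)|.
\end{equation}

\textit{Case 1. The vectors $a_2$ and $a_4$ are parallel.} A linear map makes them horizontal and makes $a_1$ vertical. The two pairs then have the form given in Example~\ref{ex_two}. If the parameters satisfy the restrictions stated there, Alternative~\eqref{exception} holds. If they do not, then either $\alpha=\gamma$ and the pairs coincide, or $m=0$, $\beta=\delta$ and the pairs are trivial associates.

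\textit{Case 2. The vectors $a_1$ and $a_3$ are parallel.} Replace $(K',L')$ by its trivial associate $(a_2,a_3\,|\,a_1,a_4)$, and interchange the indices $1$, $2$ and the indices $3$, $4$. This brings us to Case~1.

\textit{Case 3. No two of the $a_j$ are parallel.} A linear map makes $a_1$, $a_2$, $a_3$ parallel to $(1,0)$, $(1,1)$, $(0,1)$, respectively. Now~\eqref{dets} says that the two coordinates of $a_4$ have equal modulus. Since $a_4$ is not parallel to $a_2$, it is parallel to $(1,-1)$. The pairs are those of Example~\ref{ex_one}, and Alternative~\eqref{exception} holds.
\end{proof}

\section{Irreducibility of the transform of a polygon}\label{sec_irred}
We first compute $F_K$ on the line orthogonal to an edge. Let $K$ be a polygon with vertices in $\Lambda$, and let $\Gamma$ be the projection of $\Lambda$ on the second axis. Suppose that the distinct heights of the vertices are $0=y_0<y_1<\dots<y_n$ and that $K$ has an edge at height $0$.

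For $0\leq y\leq y_n$ let $f(y)$ be the length of the chord of $K$ at height $y$, and put $a=f(0)>0$ and $b=f(y_n)\geq0$. The function $f$ is concave and piecewise linear. Let $\kappa_j$ be the jump of $f'$ at $y_j$, where $f'$ is taken to be zero outside $[0,y_n]$. Then $\kappa_j<0$ for $0<j<n$, and $\kappa_n>0$ if $b=0$. Two integrations by parts give
\begin{equation}\label{xray}
F_K(0,s)=s^2\int_0^{y_n}f(y)e^{ys}\,dy=sA(s)+B(s),
\end{equation}
where $A,B\in S_\Gamma$ are defined by
\[
A(s)=be^{y_ns}-a,\qquad B(s)=\sum_{j=0}^n\kappa_je^{y_js}.
\]
In $sA+B$ the exponents $0$ and $y_n$ have the non-zero coefficients $\kappa_0-as$ and $\kappa_n+bs$. Hence $\wid(sA+B)=y_n$.

The positivity argument in the next proof is of a classical kind; compare P\'olya~\cite{P}.

\begin{lemma}\label{common}
If $q\in S_\Gamma$ divides both $A$ and $B$, and $\wid q>0$, then $a=b$ and $\wid q\leq y_j-y_{j-1}$ for $j=1,\dots,n$.
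\end{lemma}

\begin{proof}
Since $q$ is not a unit, neither is $A$, and so $b>0$. Write $y_n=\ell\eta$, with $\ell$ a positive integer and $\eta$ a member of a basis of $\Gamma$. Then $A/b$ is the product of the $\ell$ irreducible elements $e^{\eta s}-\zeta$, where $\zeta^\ell=a/b$. Up to a unit, $q$ is the product of $k\geq1$ of them. Thus $\wid q=k\eta$, and the zero set of $q$ has period $2\pi i/\eta$, with $k$ distinct points in each period.

Let $s=\sigma+i\omega$ be a zero of $q$, so that $A(s)=B(s)=0$. The equation $e^{y_ns}=a/b$ gives $A(\sigma)=0$ and $\cos(y_n\omega)=1$. Therefore, by~\eqref{xray},
\begin{equation}\label{positivity}
\sigma^2\int_0^{y_n}f(y)e^{y\sigma}\,dy=B(\sigma)-\re B(s)=\sum_{0<j<n}\kappa_je^{y_j\sigma}\big(1-\cos(y_j\omega)\big).
\end{equation}
The left-hand side is non-negative and each term on the right is non-positive. Hence $\sigma=0$, which gives $a=b$, and $y_j\omega\in2\pi\Z$ for every $j$. If $d=y_j-y_{j-1}$, all the zeros of $q$ thus lie in $(2\pi i/d)\Z$. Counting them over one period we get $k\cdot2\pi/d\leq2\pi/\eta$, that is, $k\eta\leq d$.
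\end{proof}

\begin{lemma}\label{thin}
Let $K$ be a polygon with vertices in $\Lambda$, let $F_K=PQ$ with $P,Q\in R_\Lambda$, and let $u\in S^1$ be such that $K_{-u}$ is an edge. After possibly interchanging $P$ and $Q$, both of the following statements hold.
\begin{enumerate}[(i)]
\item\label{thin_width} If $\wid_uN(Q)>0$, then $\len(K_u)=\len(K_{-u})$, and $\wid_uN(Q)\leq\wid_uE$ for each edge $E$ of $K$ not orthogonal to $u$.
\item\label{thin_face} If $u'\in\{u,-u\}$ and $K_{u'}$ is an edge, then $N(P)_{u'}$ is not a point.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the coordinates so that $u=(0,1)$. Translating $K$ by a vector of $\Lambda$ only multiplies $F_K$ by a unit, so we may assume that $K$ is placed as at the beginning of this section.

Substitute $z=(ts,s)$. A term $r_ve^{v\cdot z}$, with $v=(v_1,v_2)$, becomes
\begin{equation}\label{term}
r_v(t)\,e^{tv_1s}\,e^{v_2s},
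\end{equation}
where $r_v$ is a rational function of $t$. Thus each non-zero $G\in R_\Lambda$ has a Laurent expansion at $t=0$, with finitely many negative powers of $t$ and with coefficients in $S_\Gamma[s]$. Let $G^\circ$ be its first non-zero coefficient. The map $G\mapsto G^\circ$ is multiplicative, because $S_\Gamma[s]$ has no zero divisors. As $F_K$ is entire, \eqref{xray} gives
\begin{equation}\label{initial}
P^\circ Q^\circ=F_K^\circ=sA+B.
\end{equation}
The right-hand side has degree one as a polynomial in $s$ over $S_\Gamma$. So one of the factors, say $Q^\circ$, belongs to $S_\Gamma$, and it divides both $A$ and $B$.

Each exponent of $G^\circ$ is the height of an exponent of $G$, whence $\wid G^\circ\leq\wid_uN(G)$. On the other hand, \eqref{initial}, \eqref{newton} and~\eqref{newtonK} give
\[
\wid P^\circ+\wid Q^\circ=y_n=\wid_uN(P)+\wid_uN(Q).
\]
It follows that $\wid P^\circ=\wid_uN(P)$ and $\wid Q^\circ=\wid_uN(Q)$. Statement~(\ref{thin_width}) is now Lemma~\ref{common} with $q=Q^\circ$.

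To prove~(\ref{thin_face}), suppose that $N(P)_{-u}$ is a point $v$. Since $\wid P^\circ=\wid_uN(P)$, the smallest exponent of $P^\circ$ is $v_2$, and only the term~\eqref{term} of $P$ contributes to it. Its coefficient in $P^\circ$ is therefore the first non-zero Laurent coefficient of $r_v(t)e^{tv_1s}$, which does not depend on $s$. The coefficients of $Q^\circ$ do not depend on $s$ either. Hence the smallest exponent of $P^\circ Q^\circ$ has a constant coefficient. But that coefficient is $\kappa_0-as$, with $a>0$, a contradiction. If $K_u$ is an edge, then $b>0$ and the same argument applies to the largest exponent, whose coefficient is $\kappa_n+bs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
By~\eqref{newtonK}, $F_K$ is not a unit. Suppose that $F_K=PQ$, where neither factor is a unit. Then $K=N(P)+N(Q)$ and neither summand is a point. We reach a contradiction in three steps.

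\begin{claim}\label{balanced}
We have $\len(K_u)=\len(K_{-u})$ for each $u\in S^1$.
\end{claim}

The edge vectors of $K$, oriented counterclockwise, add up to zero. So if the equality fails for one direction, it fails for at least three pairwise non-parallel directions. In each of them one of $N(P)$, $N(Q)$ has width zero, by Lemma~\ref{thin}(\ref{thin_width}). One of the two sets then has width zero in two independent directions and is a point. This contradiction proves the claim.
\smallskip

Thus $K$ has $2k$ edges, and two of them are parallel exactly when they are $k$ places apart. Since $K$ is not a parallelogram, $k\geq3$. In particular, the two neighbours of an edge are never parallel.

\begin{claim}\label{unsplit}
If $K_u$ is an edge, then one of $N(P)_u$, $N(Q)_u$ is a point, and so the other is a translate of $K_u$.
\end{claim}

Let the edge go from $v$ to $w$, so that $\tau_v^+=\tau_w^-$. By~\eqref{brion},
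\[
\rho:=-\frac{r_v}{r_w}=c\,\frac{\tau_w^+\cdot z}{\tau_v^-\cdot z}
\]
for some constant $c\neq0$. As $\tau_w^+$ and $\tau_v^-$ are not parallel, $\rho$ is a non-constant M\"obius function of $z_1/z_2$, and so $\F=\C(\rho)$. Choose a basis of $\Lambda$ with $w-v=\ell\eta_1$ and $\ell\geq1$. Then
\[
P_uQ_u=(F_K)_u=r_we^{v\cdot z}\,(Z_1^\ell-\rho).
\]
The polynomial $Z_1^\ell-\rho$ is irreducible over $\C(\rho)$, by Eisenstein's criterion, and hence in $R_\Lambda$. Therefore $P_u$ or $Q_u$ is a unit, which proves the claim.

\begin{claim}\label{segment}
For each edge of $K$, one of $N(P)$, $N(Q)$ is a segment not parallel to that edge.
\end{claim}

Let the edge be $K_{-u}$, and name the factors as in Lemma~\ref{thin}. Both $K_u$ and $K_{-u}$ are edges. By Lemma~\ref{thin}(\ref{thin_face}) and Claim~\ref{unsplit}, the faces $N(Q)_u$ and $N(Q)_{-u}$ are points, say $x_+$ and $x_-$. Since $N(Q)$ is not a point, $\wid_uN(Q)>0$. Any face of $N(Q)$ which is a segment is therefore not orthogonal to $u$, and by Claim~\ref{unsplit} it is a translate of an edge of $K$. By Lemma~\ref{thin}(\ref{thin_width}) it spans the whole width of $N(Q)$ in direction $u$, so it joins $x_-$ to $x_+$. Hence $N(Q)=[x_-,x_+]$, and the claim is proved.
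\smallskip

By Claim~\ref{segment}, one of the two summands of $K$ is a segment. It is parallel to an edge of $K$, and Claim~\ref{segment} applied to this edge shows that the other summand is a segment too. So $K$ is a parallelogram, contrary to our assumption.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_main}
\begin{proof}
Put $M=-L$ and $M'=-L'$. The function $g_{K',L'}$ is positive exactly on $\inte K'+\inte M'$. This set must equal $\inte K+\inte M$, which is non-empty and bounded. Thus $K'$ and $M'$ are compact with non-empty interior, and taking closures gives
\begin{equation}\label{sum}
K+M=K'+M'.
\end{equation}
Consequently $h_{K'}+h_{M'}$ is linear on each of finitely many convex sectors covering the plane. Both summands are convex, so both are linear on these sectors. Hence $K'$ and $M'$ are polygons.

Let $\Lambda$ be the group generated by the vertices of $K$, $M$, $K'$ and $M'$. By~\eqref{convolution} and~\eqref{defF},
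\[
F_KF_M=F_{K'}F_{M'}\quad\text{in }R_\Lambda.
\]
If all four polygons are parallelograms, Proposition~\ref{parallelograms} applies. Otherwise we may assume that $K$ is not a parallelogram: the two pairs now play symmetric roles, and interchanging $K$ with $M$, or $K'$ with $M'$, replaces a pair by a trivial associate.

By Theorem~\ref{irreducible} and unique factorisation, $F_K$ divides $F_{K'}$ or $F_{M'}$. Say $F_{K'}=F_KG$, so that $K'=K+N(G)$. Every edge of $K$ is then parallel to an edge of $K'$. Since $K$ has at least three edge directions, $K'$ is not a parallelogram. So $F_{K'}$ is irreducible as well, and $G$ is a unit. This means that $K'=K+x$ for some $x\in\Real^2$. Now~\eqref{sum} gives $M'=M-x$, that is, $L'=L+x$, and the two pairs are trivial associates.
\end{proof}

\end{document}
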